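\documentclass[11pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}

\DeclareMathOperator{\scal}{Scal}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\ps}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\eps}{\varepsilon}

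\title{The strongest and the weakest K\"ahler--Ricci flow invariant curvature cones.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider all the convex pointwise curvature conditions which the K\"ahler--Ricci flow preserves on closed manifolds of complex dimension $n\geq2$.

We prove that such a condition either is a lower bound on the scalar curvature or implies nonnegative orthogonal bisectional curvature. We also prove that every preserved cone contains the curvature tensor of $\CP^1\times\C^{n-1}$. Both statements are optimal: once scalar curvature is set aside, there is a weakest preserved cone and a strongest one.

It follows that the flow preserves no convex pinching condition and no convex negativity condition. It also fails to preserve the usual weakenings of positive bisectional curvature, such as positive $k$-Ricci curvature and, for $n\geq3$, positive orthogonal Ricci curvature.
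\end{abstract}

The applications of the K\"ahler--Ricci flow to positively curved manifolds rest on a short list of preserved inequalities. Nonnegative bisectional curvature is preserved by theorems of Bando \cite{Ban} and Mok \cite{Mok}. So is the weaker condition of nonnegative orthogonal bisectional curvature, as was found by Cao and Hamilton; a proof is in \cite{GZ}. Further examples appear in \cite{PS,CL,NN}, and Wilking \cite{Wil} produces a large family of them from adjoint orbits in $\mathfrak{gl}(n,\C)$.

In the opposite direction, the literature deals with one condition at a time. Knopf \cite{Kno} and M\'aximo \cite{Max} showed that nonnegative Ricci curvature can be lost, respectively on complete noncompact manifolds and on closed surfaces. Yang and Zheng \cite{YZ} showed the same for positive holomorphic sectional curvature on Hirzebruch manifolds. General restrictions on invariant cones have been obtained in the Riemannian setting, see \cite{GMS,RS1,RS2}.

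Three natural questions are left open by these works.
\begin{enumerate}
\item Apart from scalar curvature bounds, does some preserved condition allow negative orthogonal bisectional curvature? Many candidates have been studied \cite{WYZ,NZ,Ni,PW}.
\item Is some pinching condition around the Fubini--Study metric preserved, as happens around the round sphere for the Ricci flow \cite{Hui,BW}?
\item Is some form of negative curvature preserved?
\end{enumerate}
We answer all three in the negative, in every dimension $n\geq 2$, in the setting of Hamilton's maximum principle. Thus a \emph{curvature condition} is a closed convex $U(n)$-invariant set with nonempty interior in the space $\cK$ of K\"ahler curvature tensors on $\C^n$. It need not be a cone. It is \emph{preserved} if every K\"ahler--Ricci flow on a closed manifold which satisfies it initially satisfies it at all later times. The sets $\{\scal\geq s\}$, with $s\in[-\infty,\infty)$, are preserved; we call them \emph{scalar bounds}.

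Let $\cO$ be the cone of tensors with nonnegative orthogonal bisectional curvature. Let $\cS$ be the convex cone spanned by the $U(n)$-orbit of the curvature tensor of $\CP^1\times\C^{n-1}$. It is dual to the cone of nonnegative holomorphic sectional curvature.

\begin{thm}\label{thm:main}
Let $n\geq2$ and let $\cF$ be a curvature condition which is preserved by the K\"ahler--Ricci flow. If $\cF$ is not a scalar bound, then
\[\cF+\cS\subset\cF\subset\cO.\]
In particular, every preserved cone $\mathcal C$ other than $\cK$ and $\{\scal\geq0\}$ satisfies $\cS\subset\mathcal C\subset\cO$. The cones $\cS$ and $\cO$ are themselves preserved.
\end{thm}

\begin{rem}
The first inclusion has no Riemannian counterpart, since the invariant cones of \cite{BW} shrink to the ray of constant curvature. The difference is that the Fubini--Study ray is unstable for Hamilton's ODE. In particular there are no pinching sets in the K\"ahler case, so the convergence theorem for positive bisectional curvature \cite{CT,CST} cannot be proved by the scheme of \cite{Ham,BW}.
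\end{rem}

Theorem \ref{thm:main} concerns the flow itself, and not only the associated ODE. The link is the following converse to the maximum principle, which also shows that the failure occurs wherever it could.

\begin{thm}\label{thm:converse}
Let $\cF$ be a curvature condition which is not invariant under Hamilton's ODE. Let $(M^n,\omega)$ be a closed K\"ahler manifold whose curvature lies everywhere in the interior of $\cF$. Then there is a K\"ahler metric $\omega+\sqrt{-1}\,\partial\bar\partial\varphi$, with $\varphi$ supported in an arbitrarily small ball, whose curvature lies everywhere in the interior of $\cF$ and whose K\"ahler--Ricci flow leaves $\cF$.
\end{thm}

Our first corollary says that preserved conditions single out no manifold other than projective space.

\begin{cor}\label{cor:cpn}
Let $\cF$ be a preserved curvature condition which is not a scalar bound. A closed connected K\"ahler manifold of dimension $n\geq2$ whose curvature lies in the interior of $\cF$ is biholomorphic to $\CP^n$.
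\end{cor}

The second one treats the conditions in common use. We write $H$ for the holomorphic sectional curvature; the other definitions are recalled in Section \ref{sec:proofs}.

\begin{cor}\label{cor:list}
Let $n\geq2$ and consider any one of the following conditions.
\begin{enumerate}[(a)]
\item The pointwise pinching $\min H>\delta\max H$ with $0<\delta<1$, or the pinching $\ric>\delta\scal\cdot g$ with $0<\delta<\frac1n$, the latter with or without positive bisectional curvature.
\item Negative holomorphic sectional, bisectional, sectional or Ricci curvature.
\item Positive $k$-Ricci curvature for $1\leq k\leq n$, or positive $k$-scalar curvature for $1\leq k<n$.
\item For $n\geq3$, positive orthogonal Ricci curvature or positive quadratic orthogonal bisectional curvature.
\item $k$-positive K\"ahler curvature operator for $3\leq k<n^2$, or $k$-positive Calabi operator for $2\leq k<\frac{n(n+1)}2$.
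\end{enumerate}
If a K\"ahler class on a closed $n$-dimensional manifold contains a metric satisfying this condition, then it contains one which satisfies it and whose K\"ahler--Ricci flow violates even the corresponding weak inequality.
\end{cor}

This applies to closed ball quotients in case (b), and to $\CP^n$ in the other cases.

\begin{rem}
We say nothing about conditions which are nonconvex, depend on time, or involve additional structure. An example of the last kind is the negativity condition which Khan and Zheng \cite{KZ} show to be preserved on tube domains.
\end{rem}

Section \ref{sec:prelim} fixes notation and computes Hamilton's vector field on a three-dimensional space of tensors. Section \ref{sec:ricciflat} characterises scalar bounds among invariant conditions. The two inclusions of Theorem \ref{thm:main} are established for the ODE in Sections \ref{sec:lower} and \ref{sec:upper}. Theorem \ref{thm:converse} is proved in Section \ref{sec:converse}, and the remaining proofs are completed in Section \ref{sec:proofs}. An appendix contains three simple facts on convex sets.

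\section{K\"ahler curvature tensors, curvature conditions and the K\"ahler--Ricci flow}\label{sec:prelim}

Throughout the paper $n\geq2$, and $(e_i)$ is the standard basis of $\C^n$.

\begin{dfn}
$\cK$ is the real vector space of tensors $R_{i\bar jk\bar l}$ on $\C^n$ which are symmetric in $i,k$ and in $j,l$, and satisfy $\overline{R_{i\bar jk\bar l}}=R_{j\bar il\bar k}$. Its inner product is $\ps{R}{R'}=\sum R_{i\bar jk\bar l}\overline{R'_{i\bar jk\bar l}}$.
\end{dfn}

We put $\ric(R)_{i\bar j}=\sum_kR_{i\bar jk\bar k}$ and $\scal(R)=\tr\ric(R)$. A tensor $R$ is determined by the real polynomial
\[H_R(z)=R(z,\bar z,z,\bar z).\]
The cone $\cO$ is defined by $R(v,\bar v,w,\bar w)\geq0$ for all $v\perp w$.

For Hermitian forms $A,A'$, let $A\odot A'\in\cK$ be the tensor with polynomial $4A(z,\bar z)A'(z,\bar z)$, and let $(R*A)_{i\bar j}=\sum R_{i\bar jp\bar q}A_{q\bar p}$. Then
\begin{equation}\label{eq:adjoint}
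\ps{R}{A\odot A'}=4\ps{A}{R*A'},\qquad \ric(A\odot\id)=(n+2)A+(\tr A)\id.
\end{equation}
The tensor $I=\frac12\id\odot\id$ has $H_I=2|z|^4$ and $\ric(I)=(n+1)\id$. It is the curvature tensor of a Fubini--Study metric. Under $U(n)$ we have the orthogonal decomposition into irreducible summands
\[\cK=\mathbb{R}I\oplus\cK_0\oplus\cB,\]
where $\cK_0=\{A\odot\id\mid\tr A=0\}$, and $\cB=\ker\ric$ is the space of Bochner tensors. The representations $\cK_0$ and $\cB$ are nontrivial. Note that $\cB^\perp$ consists of the tensors whose polynomial is divisible by $|z|^2$.

Averaging an interior point over $U(n)$ gives the following.

\begin{lem}\label{lem:average}
Every curvature condition contains $\kappa I$ in its interior for some real $\kappa\neq0$.
\end{lem}

For $v\in\C^n$ put $z_v=\sum z_i\bar v_i$, and let $P_v$ be the tensor with components $\bar v_iv_j\bar v_kv_l$. Thus
\[H_{P_v}(z)=|z_v|^4,\qquad\ps{R}{P_v}=H_R(v).\]
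For $v\neq0$ this is the curvature tensor of $\CP^1\times\C^{n-1}$, the first factor being tangent to $v$. The cone $\cS$ is the set of finite sums of tensors $P_v$. It is closed, since the $P_v$ with $|v|=1$ form a compact subset of $\{\scal=1\}$. It has nonempty interior, since no nonzero tensor is orthogonal to all the $P_v$.

Along the K\"ahler--Ricci flow $\partial_tg_{i\bar j}=-\ric_{i\bar j}$, the curvature tensor, read in evolving unitary frames, satisfies (see \cite{Ban,Mok})
\begin{equation}\label{eq:pde}
\partial_tR=\Delta R+Q(R).
\end{equation}
Here $\Delta=\frac12\sum(\nabla_p\nabla_{\bar p}+\nabla_{\bar p}\nabla_p)$, and
\begin{equation}\label{eq:Q}
Q(R)_{i\bar jk\bar l}=\sum_{p,q}\bigl(R_{i\bar jp\bar q}R_{q\bar pk\bar l}+R_{i\bar lp\bar q}R_{q\bar pk\bar j}-R_{i\bar pk\bar q}R_{p\bar jq\bar l}\bigr).
\end{equation}
In terms of polynomials,
\begin{equation}\label{eq:HQ}
H_{Q(R)}(z)=2\sum_{p,q}|R(z,\bar z,e_p,\bar e_q)|^2-\sum_{p,q}|R(z,\bar e_p,z,\bar e_q)|^2.
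\end{equation}
We write $Q(R,R')$ for the symmetric bilinear map with $Q(R,R)=Q(R)$.

\begin{dfn}
A curvature condition $\cF$ is \emph{invariant} if the solutions of Hamilton's ODE $\dot R=Q(R)$ which start in $\cF$ remain in $\cF$ at later times.
\end{dfn}

\begin{thm}[Hamilton \cite{Ham}]\label{thm:hamilton}
A curvature condition $\cF$ is invariant if and only if $\ell(Q(R))\geq0$ whenever a linear functional $\ell$ attains its minimum over $\cF$ at $R$. An invariant condition is preserved by the K\"ahler--Ricci flow.
\end{thm}

\begin{lem}\label{lem:Q}
For all $R\in\cK$,
\[\ric(Q(R))=R*\ric(R),\qquad 2Q(I,R)=\ric(R)\odot\id.\]
In particular $\scal(Q(R))=|\ric(R)|^2$, $Q(I)=(n+1)I$, $Q(\cB)\subset\cB$ and $Q(I,\cB)=0$.
\end{lem}

\begin{proof}
When $k$ and $l$ are contracted in \eqref{eq:Q}, the last two terms cancel, and the first one gives $R*\ric(R)$. For the second identity, use $I_{i\bar jk\bar l}=\delta_{ij}\delta_{kl}+\delta_{il}\delta_{kj}$. The first two terms of \eqref{eq:Q} contribute $\ric(R)\odot\id+4R$ to $2Q(I,R)$, and the third contributes $-4R$.
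\end{proof}

Write $z=(z_1,z')\in\C\times\C^{n-1}$. The tensors fixed by $U(1)\times U(n-1)$ are the tensors $[a,b,c]$ with polynomial
\[a|z_1|^4+4b|z_1|^2|z'|^2+2c|z'|^4.\]
For such a tensor $R_{1\bar1j\bar j}=b$ for $j\geq2$, and the Ricci eigenvalues are $a+(n-1)b$ on $\C e_1$ and $b+nc$ on $e_1^\perp$. For example $I=[2,1,1]$ and $P_{e_1}=[1,0,0]$.

\begin{lem}\label{lem:abc}
On the tensors $[a,b,c]$, Hamilton's ODE reads
\[\dot a=a^2+2(n-1)b^2,\qquad\dot b=b(a-b+nc),\qquad\dot c=b^2+nc^2.\]
\end{lem}

\begin{proof}
This space is invariant because $Q$ is equivariant. The first and third equations are \eqref{eq:HQ} at $z=e_1$ and at $z=e_2$. The second then follows from $\scal(Q(R))=|\ric(R)|^2$, since $\scal=a+2(n-1)b+n(n-1)c$.
\end{proof}

The tensor $E=[1,0,\frac1n]$ is that of the K\"ahler--Einstein metric on $\CP^1\times\CP^{n-1}$. It satisfies $\ric(E)=\id$ and $Q(E)=E$. By Lemma \ref{lem:Q}, its Bochner part $W$ satisfies
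\begin{equation}\label{eq:W}
W=E-\tfrac1{n+1}I\in\cB\setminus\{0\},\qquad Q(W)=W.
\end{equation}

Finally, $\cF_\infty$ denotes the recession cone of a curvature condition $\cF$, that is, the set of $X$ such that $\cF+\mathbb{R}_+X\subset\cF$. It is a closed convex $U(n)$-invariant cone, equal to $\cF$ when $\cF$ is a cone.

\section{Invariant conditions containing a Ricci flat direction}\label{sec:ricciflat}

Richard and Seshadri \cite{RS1} proved that an invariant Riemannian curvature cone containing a nonzero Ricci flat operator is defined by the scalar curvature. They did so by translating boundary points by Weyl tensors, and they produced Ricci flat operators by running the ODE near an Einstein symmetric space. In this section we carry both techniques over to convex sets of K\"ahler tensors.

\begin{prop}\label{prop:ricciflat}
Let $\cF$ be an invariant curvature condition. If $\cF_\infty$ contains a nonzero element of $\cB$, then $\cF$ is a scalar bound.
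\end{prop}

\begin{proof}
By Lemma \ref{lem:irred} we have $\cB\subset\cF_\infty$, so $\cF+\cB=\cF$.

\begin{claim}\label{claim:dichotomy}
Suppose that a linear functional $\ell$ attains its minimum over $\cF$ at $R$. Then $\ell$ is a multiple of $\scal$, or $\ric(R)$ is a multiple of $\id$.
\end{claim}

Being bounded below on $\cF$, the functional $\ell$ vanishes on $\cB$. Hence $\ell=\ps{A}{\ric(\cdot)}$ for some Hermitian form $A$. For $V\in\cB$ the minimum is also attained at $R+V$, and $Q(V)\in\cB$. Theorem \ref{thm:hamilton} gives
\[0\leq\ell(Q(R+V))=\ell(Q(R))+2\ell(Q(R,V)).\]
As $V$ ranges over a vector space, $\ell(Q(R,V))=0$. By Lemma \ref{lem:Q} and \eqref{eq:adjoint},
\[0=\ell(Q(R,V))=\tfrac12\ps{A}{V*\ric(R)}=\tfrac18\ps{V}{A\odot\ric(R)}.\]
So $A\odot\ric(R)\in\cB^\perp$, and $|z|^2$ divides the product $A(z,\bar z)\ric(R)(z,\bar z)$. The quadratic form $\sum z_i\bar z_i$ has rank $2n\geq4$, so it is irreducible in $\C[z,\bar z]$. It therefore divides one of the two factors, which proves Claim \ref{claim:dichotomy}.

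Let $\kappa I$ be an interior point of $\cF$. Suppose that $\kappa I+\cK_0$ is not contained in $\cF$. Then it contains a boundary point $R\neq\kappa I$, and by \eqref{eq:adjoint} $\ric(R)$ is not a multiple of $\id$. By the claim, a nonzero supporting functional $\ell$ at $R$ is a multiple of $\scal$. Then $\ell(R)=\ell(\kappa I)$, which is absurd since $\kappa I$ is interior.

Thus $\cK_0\oplus\cB\subset\cF_\infty$, and $\cF=\{\scal\in J\}$ for a closed interval $J$. If $J$ had a largest element, we could choose a tensor $R$ with this scalar curvature and with $\ric(R)\neq0$. Since $\scal(Q(R))>0$, this would contradict invariance.
\end{proof}

\begin{cor}\label{cor:wedge}
Let $\cF$ be an invariant curvature condition which is not a scalar bound. Then $\cF$ contains no tensor $\alpha I+\beta W$ with $\beta>0$ and $\beta>(n+1)\alpha$. Moreover, $\kappa I$ is an interior point of $\cF$ for some $\kappa>0$.
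\end{cor}

\begin{proof}
By Lemma \ref{lem:Q} and \eqref{eq:W}, the solution issuing from $\alpha I+\beta W$ is
\[R(t)=\frac{\alpha}{1-(n+1)\alpha t}\,I+\frac{\beta}{1-\beta t}\,W.\]
Under the stated inequalities, the first coefficient is bounded on $[0,1/\beta)$, while the second tends to $+\infty$. If $R(0)\in\cF$, Lemma \ref{lem:recession} gives $W\in\cF_\infty$, contradicting Proposition \ref{prop:ricciflat}.

Now take $\kappa$ as in Lemma \ref{lem:average}. Then $\kappa I+\beta W\in\cF$ for small $\beta>0$, so $\kappa$ cannot be negative.
\end{proof}

\section{Invariant conditions and the curvature of $\CP^1\times\C^{n-1}$}\label{sec:lower}

The next proposition is where the K\"ahler case departs from the Riemannian one. By Lemma \ref{lem:Q}, the linearised ODE at $I$ expands $\cK_0$ at the rate $n+2$, which exceeds the rate $n+1$ of $I$ itself. We follow this instability to its end.

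\begin{prop}\label{prop:lower}
If $\cF$ is an invariant curvature condition, then $\cS\subset\cF_\infty$.
\end{prop}

\begin{proof}
This is clear for scalar bounds. Otherwise, by Corollary \ref{cor:wedge}, $\cF$ contains
\[\kappa(I+\delta P_{e_1})=\kappa\,[2+\delta,1,1]\]
for some $\kappa>0$ and $\delta>0$. Put $x=a/b$ and $y=c/b$, and change time by $d\tau=b\,dt$. The system of Lemma \ref{lem:abc} becomes
\begin{equation}\label{eq:xy}
x'=2(n-1)+x-nxy,\qquad y'=1+y-xy,\qquad b'=b\,(x-1+ny),
\end{equation}
with $x(0)=2+\delta$, $y(0)=1$ and $b(0)=\kappa$.

The functions $x$, $y$ and $b$ remain positive, since $x'>0$ where $x=0$, $y'>0$ where $y=0$, and the equation for $b$ is linear. Hence $x'\leq2(n-1)+x$ and $y'\leq1+y$, so the solution of \eqref{eq:xy} exists for all $\tau\geq0$. The tensor $R=[xb,b,yb]$ is the value of the original solution at time $t=\int_0^\tau b^{-1}$, so it belongs to $\cF$.

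The quadratic terms cancel in $x-ny$:
\[(x-ny+n-2)'=x-ny+n-2.\]
Therefore $x=ny-(n-2)+\delta e^\tau$, and $x\to\infty$. Once $x\geq2$ we have $y'\leq1-y$ and $b'>0$. Thus $y$ is bounded and $a=xb\to\infty$. It follows that
\[a^{-1}R=[1,\tfrac1x,\tfrac yx]\longrightarrow P_{e_1}.\]
By Lemma \ref{lem:recession}, $P_{e_1}\in\cF_\infty$. Since $\cF_\infty$ is a $U(n)$-invariant convex cone, it contains $\cS$.
\end{proof}

This cannot be improved, as we now show. The Riemannian analogue of $\cS$ is the cone of geometrically nonnegative curvature operators; to our knowledge its invariance was observed by B\"ohm and Wilking, see \cite{Wil07}.

\begin{prop}\label{prop:Sinv}
The cone $\cS$ is invariant.
\end{prop}

\begin{proof}
Let $v,w\in\C^n$. After multiplying $w$ by a phase, which does not change $P_w$, we may assume that $\lambda=\sum v_p\bar w_p$ is real. Polarising \eqref{eq:HQ} gives
\[H_{Q(P_v,P_w)}(z)=\lambda^2\bigl(2|z_v|^2|z_w|^2-\operatorname{Re}(z_v^2\bar z_w^2)\bigr).\]
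The coefficient of $s^2$ in $|z_v-\sqrt{-1}\,sz_w|^4$ is twice the expression in parentheses. Hence
\begin{equation}\label{eq:second}
Q(P_v,P_w)=\frac{\lambda^2}{4}\,\frac{d^2}{ds^2}\Big|_{s=0}P_{v+\sqrt{-1}\,sw}.
\end{equation}
Suppose that $\ell$ attains its minimum over $\cS$ at $R=\sum_mP_{v_m}$. Then $\ell\geq0$ on $\cS$, and $\ell(P_{v_m})=0$ for every $m$. So the function $v\mapsto\ell(P_v)$ has a minimum at each $v_m$. By \eqref{eq:second}, $\ell(Q(P_{v_m},P_w))\geq0$ for every $w$. Summing, we get $\ell(Q(R))\geq0$, and Theorem \ref{thm:hamilton} applies.
\end{proof}

\section{Invariant conditions and orthogonal bisectional curvature}\label{sec:upper}

\begin{prop}\label{prop:upper}
If $\cF$ is an invariant curvature condition which is not a scalar bound, then $\cF\subset\cO$.
\end{prop}

\begin{proof}
Consider the orthogonal Ricci curvature in the direction $e_1$,
\[\ell(R)=\sum_{m\geq2}R_{1\bar1m\bar m}.\]

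\begin{claim}\label{claim:perp}
$\ell\geq0$ on $\cF$.
\end{claim}

Let $R\in\cF$. Its average over $U(1)\times U(n-1)$ is a tensor $[a,b,c]\in\cF$ with $(n-1)b=\ell(R)$. The tensors $[1,0,0]$ and $[0,0,1]$ belong to $\cS$, the second being a positive multiple of the average of $P_{e_2}$. By Proposition \ref{prop:lower}, we may increase $a$ and $c$ at will without leaving $\cF$. So for large $t>0$, $\cF$ contains
\[[t+2b,\,b,\,\tfrac tn+b]=tE+bI=\bigl(\tfrac t{n+1}+b\bigr)I+tW.\]
Corollary \ref{cor:wedge} forces $b\geq0$, which proves Claim \ref{claim:perp}.

We now isolate one term of $\ell$ by linearising the ODE along the solution $(1-t)^{-1}P_{e_2}$. Fix $R\in\cF$ and $t_0\in(0,1)$. For small $\eps$, let $R_\eps(t)$, $t\in[0,t_0]$, be the solution with $R_\eps(0)=P_{e_2}+\eps R$.

For $\eps>0$, Proposition \ref{prop:lower} gives $R_\eps(0)\in\eps\cF$. The set $\eps\cF$ is invariant because $Q$ is quadratic. So $\ell(R_\eps(t_0))\geq0$ by the claim, with equality at $\eps=0$. Hence $X=\partial_\eps R_\eps|_{\eps=0}$ satisfies
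\[\ell(X(t_0))\geq0,\qquad\dot X=\frac{2}{1-t}\,Q(P_{e_2},X),\qquad X(0)=R.\]
By \eqref{eq:Q}, for any $Y\in\cK$,
\[Q(Y)_{1\bar1m\bar m}=\sum_{p,q}\bigl(Y_{1\bar1p\bar q}Y_{q\bar pm\bar m}+|Y_{1\bar mp\bar q}|^2-|Y_{1\bar pm\bar q}|^2\bigr).\]
The only nonzero component of $P_{e_2}$ is $(P_{e_2})_{2\bar22\bar2}=1$. Therefore
\[2Q(P_{e_2},X)_{1\bar1m\bar m}=\delta_{m2}\,X_{1\bar12\bar2}\qquad(m\geq2).\]
Integrating, we find
\[0\leq\ell(X(t_0))=\frac{R_{1\bar12\bar2}}{1-t_0}+\sum_{m\geq3}R_{1\bar1m\bar m}.\]
Letting $t_0\to1$ gives $R_{1\bar12\bar2}\geq0$. Since $\cF$ is $U(n)$-invariant, $\cF\subset\cO$.
\end{proof}

\section{K\"ahler metrics which leave a noninvariant condition}\label{sec:converse}

This section is devoted to Theorem \ref{thm:converse}. We build a germ of metric whose curvature touches $\partial\cF$ at a single point, and we insert it into $M$. The insertion uses a logarithmic cutoff, a standard device for which we refer to \cite{BH}. Some extra work is needed because our germ does not satisfy the open condition at its centre.

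We begin with some notation. For a real function $\Phi$ near $0\in\C^n$, put
\[(\cD\Phi)_{i\bar jk\bar l}=-\partial_i\partial_{\bar j}\partial_k\partial_{\bar l}\Phi.\]
Thus $\cD\Phi$ takes values in $\cK$, and $\cD(-\frac14H_R)=R$. When $(\Phi_{i\bar j})$ is positive definite, let $\bR[\Phi](z)\in\cK$ be the curvature of this metric, read in the unitary frame obtained from the coordinate frame by the matrix $(\Phi_{i\bar j})^{-1/2}$. The coordinate formula for the curvature gives
\[\bR[\Phi]=\cD\Phi+\cN[\Phi],\qquad\cN[\Phi]=\mathcal A_1(h)\,\nabla^4\Phi+\mathcal A_2(h)(\nabla^3\Phi,\nabla^3\Phi).\]
Here $h=(\Phi_{i\bar j}-\delta_{ij})$, $\nabla$ is the Euclidean derivative, and the coefficients $\mathcal A_1,\mathcal A_2$ are smooth with $\mathcal A_1(0)=0$.

On a coordinate ball, set
\[\|f\|=\max_{0\leq k\leq4}\ \sup_{z\neq0}\,|z|^{k-4}|\nabla^kf(z)|.\]
If $\|\Phi-|z|^2\|\leq K$ and $\|f\|\leq K$, then
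\begin{equation}\label{eq:nonlinear}
|\cN[\Phi]|\leq C|z|^2,\qquad|\cN[\Phi+f]-\cN[\Phi]|\leq C\|f\|\,|z|^2
\end{equation}
on a ball whose radius, like $C$, depends only on $K$ and $n$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
By Lemma \ref{lem:ball}, there are a point $R_0\in\partial\cF$, a unit tensor $N$ and a number $\rho>0$ such that the closed ball of radius $\rho$ about $R_0+\rho N$ lies in $\cF$, and $\ps{Q(R_0)}{N}<0$. By convexity, $\ps{\cdot}{N}$ attains its minimum over $\cF$ at $R_0$. The open ball is $\{u>0\}$, where
\[u(R)=2\rho\ps{R-R_0}{N}-|R-R_0|^2.\]
Fix $\eps>0$ with $n\eps+\ps{Q(R_0)}{N}<0$.

\begin{claim}\label{claim:germ}
There is a real homogeneous polynomial $\psi$ of degree $6$ such that $\Phi_1=|z|^2-\frac14H_{R_0}+\psi$ satisfies
\begin{equation}\label{eq:germ}
\bR[\Phi_1]-R_0=O(|z|^2),\qquad\ps{\bR[\Phi_1]-R_0}{N}=\eps|z|^2+O(|z|^4).
\end{equation}
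If a K\"ahler metric on $M$ has potential $\Phi_1$ in a chart centred at $p$, then its flow violates $\cF$ at $p$ for all small $t>0$.
\end{claim}

For any $\psi$ we have $\bR[\Phi_1]=R_0+\cD\psi+q+O(|z|^4)$, where $q$ is a $\cK$-valued quadratic form which does not depend on $\psi$. The operator $\psi\mapsto\ps{\cD\psi}{N}$ is real and homogeneous of order $4$, with constant coefficients. It is nonzero, since it sends $-\frac14H_N$ to $1$. Such an operator maps the homogeneous polynomials of degree $6$ onto those of degree $2$, because its adjoint for the Fischer inner product is multiplication by its symbol, which is injective. So we can solve $\ps{\cD\psi+q}{N}=\eps|z|^2$, and \eqref{eq:germ} follows.

The metric and our unitary frame agree with the Euclidean ones up to $O(|z|^2)$. So the connection form of the frame, which is $\mathfrak u(n)$-valued, vanishes at $0$. Hence
\[\Delta R(p)=\sum_k\partial_k\partial_{\bar k}\bR[\Phi_1](0)+\xi\cdot R_0\]
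for some $\xi\in\mathfrak u(n)$. The orbit of $R_0$ lies in $\cF$, so $\ps{\xi\cdot R_0}{N}=0$ by minimality. Thus $\ps{\Delta R(p)}{N}=n\eps$, and \eqref{eq:pde} gives
\[\frac{d}{dt}\Big|_{t=0}\ps{R(p,t)}{N}=n\eps+\ps{Q(R_0)}{N}<0.\]
Claim \ref{claim:germ} is proved.

Next we push the curvature a definite distance into the interior of $\cF$, outside an arbitrarily small ball.

\begin{claim}\label{claim:push}
There are constants $r_1,\mu,K>0$ and, for each $r>0$, a smooth function $\Psi_r$ vanishing near $0$, with $\|\Psi_r\|\leq1$, such that
\[u(\bR[\Phi_1+\Psi_r])>0\ \text{ for }0<|z|\leq r_1,\qquad u(\bR[\Phi_1+\Psi_r])\geq\mu\ \text{ for }Kr\leq|z|\leq r_1.\]
\end{claim}

The nonzero polynomial $H_N$ has a constant sign $\sigma\in\{\pm1\}$ on some nonempty open set. Choose in this set a basis $v_1,\dots,v_{2n}$ of $\C^n$ over $\mathbb R$. Put $x_m=z_{v_m}+\bar z_{v_m}$, and choose $K$ such that $\max_m|x_m|\geq2|z|/K$.

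Let $\beta:\mathbb R\to[0,1]$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Let $F$ solve $F''''=\beta$ with $F=0$ on $[-1,1]$, so that $|F^{(k)}(x)|\leq|x|^{4-k}$ for $0\leq k\leq4$. For $\eta>0$ small, set
\[\Psi_r=-\sigma\eta\sum_mr^4F(x_m/r),\qquad\theta=\sum_m\beta(x_m/r)\in[0,2n].\]
Below, the positive constants $c$ and $C$ are independent of $\eta$ and $r$. We have $\|\Psi_r\|\leq C\eta$ and
\[\cD\Psi_r=\sigma\eta\sum_m\beta(x_m/r)P_{v_m}.\]
Since $\sigma\ps{P_{v_m}}{N}=\sigma H_N(v_m)>0$, it follows that
\[\ps{\cD\Psi_r}{N}\geq c\eta\theta,\qquad|\cD\Psi_r|^2\leq C\eta^2\theta.\]
By \eqref{eq:nonlinear}, $\bR[\Phi_1+\Psi_r]$ differs from $\bR[\Phi_1]+\cD\Psi_r$ by at most $C\eta|z|^2$. Together with \eqref{eq:germ}, this gives
\[u(\bR[\Phi_1+\Psi_r])\geq\bigl(2\rho\eps-C\eta-C|z|^2\bigr)|z|^2+(2\rho c-C\eta)\,\eta\theta.\]
If $\eta$ and $r_1$ are small enough, the right-hand side is at least $\rho\eps|z|^2+\rho c\eta\theta$ for $|z|\leq r_1$. As $\theta\geq1$ for $|z|\geq Kr$, Claim \ref{claim:push} holds with $\mu=\rho c\eta$.

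We now glue. Let $p\in M$. In suitable holomorphic coordinates centred at $p$, the metric $\omega$ has a potential
\[\Phi_0=|z|^2-\tfrac14H_{R_1}+O(|z|^5),\]
where $R_1$, its curvature at $p$, is an interior point of $\cF$. Let $r_0\leq r_1$ be small and $L\geq1$ large. Choose a function $\chi$ of $\log|z|$ with values in $[0,1]$, compactly supported in $\{|z|<r_0\}$, equal to $1$ for $|z|\leq r_0e^{-L}$, and such that
\[|\nabla^k\chi|\leq\frac{C}{L|z|^{k}}\qquad(1\leq k\leq4).\]
Put $r=r_0e^{-L}/K$ and
\[\Phi=\Phi_0+\chi\,(\Phi_1+\Psi_r-\Phi_0).\]
The norms $\|\Phi_1+\Psi_r-\Phi_0\|$ and $\|\Phi-|z|^2\|$ are bounded independently of $r_0$ and $L$. So for small $r_0$, $\Phi$ defines a K\"ahler metric $\omega_0$ on $M$, equal to $\omega$ outside $\{|z|<r_0\}$.

For $0<|z|\leq Kr$, the curvature of $\omega_0$ lies in $\{u>0\}$ by Claim \ref{claim:push}. For $Kr\leq|z|\leq r_0$, the Leibniz rule and \eqref{eq:nonlinear} give
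\[\bR[\Phi]=\chi\,\bR[\Phi_1+\Psi_r]+(1-\chi)R_1+O(r_0+L^{-1}).\]
The main term belongs to the convex hull of $\{u\geq\mu\}\cup\{R_1\}$. This is a compact subset of the interior of $\cF$, and it does not depend on $r_0$ or $L$. Therefore, for $r_0$ small and $L$ large, the curvature of $\omega_0$ lies in the interior of $\cF$ at every point except $p$. Since $\Phi=\Phi_1$ near $p$, Claim \ref{claim:germ} shows that the flow of $\omega_0$ violates $\cF$ at some time $t_0>0$.

It remains to make the initial condition strict at $p$. Let $\zeta$ be a cutoff function supported in $\{|z|<r_0\}$ and equal to $1$ near $0$. Let $\omega_\delta$ be the metric with potential $\Phi_\delta=\Phi-\frac\delta4\zeta H_N$. The function $f(\delta,z)=u(\bR[\Phi_\delta](z))$ is smooth, and $f(0,z)\geq0$ near $z=0$. Moreover $\bR[\Phi_\delta](0)=R_0+\delta N$, so $\partial_\delta f(0,0)=2\rho>0$. Hence $f(\delta,\cdot)>0$ on a fixed neighbourhood of $0$ for all small $\delta>0$. Outside this neighbourhood, the curvature of $\omega_\delta$ lies in the interior of $\cF$ for small $\delta$, by compactness.

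Finally, the K\"ahler--Ricci flow on a closed manifold reduces to a strictly parabolic scalar equation, so it depends continuously on its initial data in the $C^\infty$ topology. As $\cF$ is closed, the flow of $\omega_\delta$ still violates $\cF$ at time $t_0$ when $\delta$ is small.
\end{proof}

\section{Conditions preserved on closed manifolds}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cF$ be preserved, and take $\kappa\neq0$ as in Lemma \ref{lem:average}. There is a closed K\"ahler manifold with curvature $\kappa I$: a rescaled $\CP^n$ if $\kappa>0$, and a closed ball quotient \cite{Bor} if $\kappa<0$. By Theorem \ref{thm:converse}, $\cF$ must be invariant. The two inclusions then follow from Propositions \ref{prop:lower} and \ref{prop:upper}.

The cone $\cS$ is preserved by Proposition \ref{prop:Sinv} and Theorem \ref{thm:hamilton}. That $\cO$ is preserved is the theorem of Cao and Hamilton, see \cite{GZ} or \cite[Remark 2(g)]{Wil}.
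\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cpn}]
By Theorem \ref{thm:main}, the manifold has positive orthogonal bisectional curvature. The flow takes such a metric to one of positive bisectional curvature \cite{Che,GZ,Wil}. The manifold is then $\CP^n$ by the theorem of Mori \cite{Mor} and Siu--Yau \cite{SY}.
\end{proof}

We recall the notions which appear in Corollary \ref{cor:list}.
\begin{itemize}
\item The $k$-Ricci and $k$-scalar curvatures are the Ricci and scalar curvatures of the restrictions of $R$ to complex $k$-planes.
\item The orthogonal Ricci curvature is $\sum_{m\geq2}R_{1\bar1m\bar m}$, computed in an arbitrary unitary basis.
\item The quadratic orthogonal bisectional curvature is positive if $\sum_{i,j} R_{i\bar ij\bar j}(\lambda_i-\lambda_j)^2>0$ in every unitary basis, for all real $\lambda_i$ which are not all equal.
\item The K\"ahler curvature operator is $A\mapsto R*A$, acting on Hermitian forms. The Calabi operator is $R$, regarded as a Hermitian form on $S^2\C^n$. Both have trace $\scal(R)$. An operator is $k$-positive if the sum of its $k$ lowest eigenvalues is positive.
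\end{itemize}

\begin{proof}[Proof of Corollary \ref{cor:list}]
Each condition requires a compact family of linear functionals to be positive, and it is satisfied by $I$ or by $-I$. So it is the interior of the closed convex cone $\mathcal C$ given by the weak inequalities. By Theorem \ref{thm:converse}, it is enough to show that $\mathcal C$ is not invariant.

In cases (a) and (b), $\mathcal C$ does not contain $P_{e_1}$, and Proposition \ref{prop:lower} applies.

In cases (c), (d) and (e), we first check that $\mathcal C$ omits some scalar flat tensor, so that it is not a scalar bound. This is clear for the Ricci curvature, which is the case $k=n$ of (c). The rest of (c) is violated by $-W$, whose restriction to $e_1^\perp$ has constant negative holomorphic sectional curvature. The conditions in (d) are violated by $W$, since $W_{1\bar1m\bar m}<0$ for $m\geq2$. Those in (e) are violated by every nonzero traceless operator.

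Now let $\Theta$ be obtained from $I$ by setting $I_{1\bar12\bar2}$, and the components equal to it by symmetry, to zero. Then
\[\Theta(v,\bar v,w,\bar w)=2\sum_i|v_iw_i|^2+\sum_{i<j,\ (i,j)\neq(1,2)}|v_iw_j+v_jw_i|^2.\]
For $v,w\neq0$ this vanishes only when $\{\C v,\C w\}=\{\C e_1,\C e_2\}$. Hence $\Theta\in\partial\cO$, and $\Theta$ satisfies (c). In any unitary basis at most one pair of vectors has zero bisectional curvature, so $\Theta$ also satisfies (d) when $n\geq3$.

The Calabi operator of $\Theta$ is nonnegative, with kernel $\C\,e_1e_2$. Its K\"ahler curvature operator has the quadratic form
\[(\tr A)^2+(A_{1\bar1}-A_{2\bar2})^2+\sum_{\max(i,j)\geq3}|A_{i\bar j}|^2,\]
which is nonnegative with a kernel of real dimension two. So $\Theta$ satisfies (e) as well.

Thus the interior of $\mathcal C$ meets $\partial\cO$, so $\mathcal C\not\subset\cO$. By Proposition \ref{prop:upper}, $\mathcal C$ is not invariant.
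\end{proof}

\appendix
\section{Some facts about invariant convex sets}

In this appendix, $\cF$ is a curvature condition.

\begin{lem}\label{lem:recession}
If $R_j\in\cF$, $0<\lambda_j\to0$ and $\lambda_jR_j\to X$, then $X\in\cF_\infty$.
\end{lem}

\begin{proof}
For $R\in\cF$ and $t\geq0$, the tensors $(1-t\lambda_j)R+t\lambda_jR_j$ belong to $\cF$ for large $j$, and they converge to $R+tX$.
\end{proof}

The next lemma is a special case of \cite[Proposition A.5]{RS1}.

\begin{lem}\label{lem:irred}
A nonzero closed convex $U(n)$-invariant cone in $\cB$ is equal to $\cB$.
\end{lem}

\begin{proof}
Otherwise some nonzero linear functional $\ell$ on $\cB$ is nonnegative on the cone. Take $V\neq0$ in the cone. The function $\gamma\mapsto\ell(\gamma\cdot V)$ on $U(n)$ is nonnegative, and it has mean zero because $\cB$ has no nonzero fixed vector. So it vanishes identically. By irreducibility the orbit of $V$ spans $\cB$, whence $\ell=0$, a contradiction.
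\end{proof}

\begin{lem}\label{lem:ball}
If $\cF$ is not invariant, there are $R_0\in\partial\cF$, a unit tensor $N$ and $\rho>0$ such that the closed ball of radius $\rho$ about $R_0+\rho N$ lies in $\cF$ and $\ps{Q(R_0)}{N}<0$.
\end{lem}

\begin{proof}
Suppose that there are no such $R_0$, $N$ and $\rho$. Let $R(t)$, $t\in[0,t_1]$, be a solution of the ODE which starts in the interior of $\cF$. Its distance $d(t)$ to $\partial\cF$ is a Lipschitz function.

Consider a time $t$, before $R$ reaches $\partial\cF$, at which $d$ is differentiable. Let $R_0$ be a nearest boundary point, and put $N=(R(t)-R_0)/d(t)$. We have $d(s)\leq|R(s)-R_0|$, with equality at $s=t$. Therefore
\[d'(t)=\ps{Q(R(t))}{N}\geq\ps{Q(R_0)}{N}-\Lambda d(t)\geq-\Lambda d(t),\]
where $\Lambda$ is a Lipschitz constant for $Q$ on a large ball. So $d(t)\geq e^{-\Lambda t}d(0)$, and $R$ never reaches $\partial\cF$.

Since $\cF$ is the closure of its interior, continuous dependence on initial data shows that $\cF$ is invariant, a contradiction.
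\end{proof}

\end{document}
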